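\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1:~}}{\hfill$\Box$\bigskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eg}{\varepsilon}
\newcommand{\Og}{\Omega}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\myprod}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE\em Multiple Strong Solutions to Strongly Coupled Elliptic Systems and Nonuniqueness for the SKT Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
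We prove that weak solutions to the Shigesada-Kawasaki-Teramoto cross diffusion system are not unique in general, even under the detailed balance condition. For six or more species, in every dimension and with any smooth reaction, we find three solutions with the same initial datum. They are bounded, uniformly positive and classical for positive times, and they satisfy the entropy identity. They come from three strong solutions to the elliptic system for self similar profiles. For two species that elliptic system has at most one solution.
\end{abstract}

\section{Introduction}\label{intro}

This paper is about uniqueness for the Shigesada-Kawasaki-Teramoto (SKT) system \cite{SKT} with $m$ species,
\begin{equation}\label{skt}
\left\{\begin{array}{ll}
u_t=\Delta P(u)+f(u)&\mbox{in }\Og\times(0,T),\\
\partial_\nu u=0&\mbox{on }\partial\Og\times(0,T),\\
u(\cdot,0)=u^{\rm in}&\mbox{in }\Og,
\end{array}\right.
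\end{equation}
and for the {\em strongly coupled elliptic} system
\begin{equation}\label{prof}
-(A(U)U')'=\frac y2\,U'\quad\mbox{in }\RR,\qquad U(\pm\infty)=u^\pm .
\end{equation}
Here $\Og\subset\RR^n$, $n\ge1$, is a smooth bounded domain, and
$$P_i(u)=u_i\,p_i(u),\qquad p_i(u)=d_i+\sum_{j=1}^m a_{ij}u_j .$$
The matrix $A(u)$ is the Jacobian of $P$. We write $\RR^m_+=(0,\infty)^m$ and take $u^\pm\in\RR^m_+$.

A strong solution of (\ref{prof}), or a {\em profile}, is a function $U\in C^2(\RR,\RR^m_+)$ which satisfies (\ref{prof}) pointwise. It gives the solution $U(x/\sqrt t)$ of $u_t=P(u)_{xx}$, whose initial value is the step function $u^0$ equal to $u^\pm$ on $\pm x>0$.

We will use the following conditions on the coefficients.
\begin{description}
\item[P)] $d_i>0$ and $a_{ij}\ge0$ for all $i,j$.
\item[DB)] (The detailed balance condition) There are $\pi_i>0$ with $\pi_ia_{ij}=\pi_ja_{ji}$ for all $i,j$.
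\end{description}
Let $H(u)=\mbox{diag}[\pi_i/u_i]$. Under P) and DB) the matrix $H(u)A(u)$ is symmetric and positive definite, because for $\zeta_i=u_i\eta_i$
\begin{equation}\label{HA}
\myprod{H(u)A(u)\zeta,\zeta}=\sum_i\pi_id_iu_i\eta_i^2+\frac12\sum_{i,j}\pi_ia_{ij}u_iu_j(\eta_i+\eta_j)^2 .
\end{equation}
In particular, $A(u)$ is diagonalizable with positive eigenvalues, and $h(u)=\sum_i\pi_iu_i(\log u_i-1)$ is an entropy for (\ref{skt}).

For systems of more than two equations, Le \cite{Le16} used fixed point indices to find strong and nontrivial steady states of generalized SKT models. For the evolution problem, Amann \cite{Am} obtained a unique local classical solution when $u^{\rm in}\in W^{1,p}(\Og)$, $p>n$. The entropy gives global weak solutions for much rougher data. This is due to L.~Chen and J\"ungel \cite{CJ04} for two species, and to X.~Chen, Daus and J\"ungel \cite{CDJ} for any number of species under DB).

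Whether these weak solutions are unique has been a basic open question. Uniqueness results are available when $A(u)$ is positive definite for the Euclidean scalar product \cite{PT,Le19}, which is the type of ellipticity assumed in \cite{Le16} and which limits the size of the cross diffusion. They are also available when a combination of the densities solves a scalar equation \cite{CJ18}. In general one has weak-strong uniqueness \cite{CJ19} (see also \cite{GHJ}), where one of the two solutions must be regular up to $t=0$. Counterexamples were found recently in \cite{CJSY,EP}. They concern a different model, which is degenerate and is driven by two given drifts.

We show that the answer is negative. Our first main result, Theorem~\ref{mainell} in Section~\ref{multsec}, gives for every $m\ge6$ positive coefficients satisfying DB), and states $u^\pm$, for which {\em (\ref{prof}) has at least three strong solutions}. This property persists under small changes of the states and of the coefficients that preserve DB).

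Our second main result, Theorem~\ref{mainpar} in Section~\ref{nonsec}, says that for these coefficients {\em (\ref{skt}) has at least three weak solutions with the same initial datum, for every $n$, every $\Og$ and every smooth $f$}. The datum takes just two values. The solutions are bounded, bounded away from zero, classical for $t>0$, and satisfy the entropy identity. Thus no vacuum, degeneracy or external forcing is involved, and neither an entropy condition nor renormalization restores uniqueness.

Roughly speaking, the example works as follows. Two species create near $y=0$ three intervals, or traps, in which three other species can accumulate. Each trap can be blocked by cross diffusion, and the sixth species sets a threshold for the blocking. In a singular limit, (\ref{prof}) reduces to a piecewise linear equation in $\RR^3$ with three nondegenerate solutions. We return from this limit by a fixed point argument. It rests on the estimates of Section~\ref{linsec}, which are uniform in the diffusion rates.

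The idea of deriving nonuniqueness from several self similar solutions, followed by a localization, is that of Jia and \v Sver\'ak \cite{JS} for the Navier-Stokes equations. Multiple similarity solutions are also known for Stefan problems of alloys \cite{CMSB}. For monotone maps $P$, the problem (\ref{prof}) was studied by Mielke and Schindler \cite{MS}.

Finally, we prove in Section~\ref{twosec} that (\ref{prof}) has at most one solution when $m=2$, whatever the size of the cross diffusion. So the multiplicity of profiles is a feature of systems of more than two equations. We do not decide the cases $3\le m\le5$, and for $m=2$ we consider self similar solutions only.

\section{Profiles and Uniform Linear Estimates}\label{linsec}

\subsection{An integrated form of the elliptic system}

We will use $v=P(u)$ as the unknown. The invertibility of such maps is known (see \cite{DLMT}), and in our case the proof is short.

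\begin{lemma}\label{inv}
Assume P). Then $P$ is a diffeomorphism of $\RR^m_+$. Its inverse $Q(v)$ is jointly continuous in $v$ and the coefficients $d_i,a_{ij}$.
\end{lemma}

\begin{proof}
With $u_i=e^{\phi_i}$, the equation $P(u)=v$ reads $\phi_i=\log v_i-\log p_i(u)$. The right hand side maps $\RR^m$ into the closed convex set $\{\phi_i\le\log(v_i/d_i)\ \forall i\}$. On this set the absolute row sums of its Jacobian equal $1-d_i/p_i$ and stay below a constant less than one. The contraction principle and the implicit function theorem give the lemma.
\end{proof}

In the next lemma, $tW(x/\sqrt t)$ is the time integral of $P(u)$, a familiar quantity in duality estimates.

\begin{lemma}\label{intform}
Assume P) and DB). Let $U$ be a continuous function on $\RR$ with values in a compact subset of $\RR^m_+$. Suppose that for some $W\in W^{2,\infty}(\RR,\RR^m)$
\begin{equation}\label{Wform}
W''=U-u^0,\qquad P(U)=W-\frac y2W'.
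\end{equation}
Then $U$ is a smooth profile. Moreover, there is $c>0$ such that $|U^{(j)}(y)|\le C_je^{-cy^2}$ for all $j\ge1$.
\end{lemma}

\begin{proof}
Let $v=P(U)$. Then $v'=\frac12W'-\frac y2(U-u^0)$, so that $v$ and $U=Q(v)$ are locally Lipschitz. Differentiating again and using $y(u^0)'=0$, we get $v''=-\frac y2U'$. Hence $U$ is smooth and solves the equation in (\ref{prof}).

The function $\Phi=\sum\pi_id_iu_i+\frac12\sum\pi_ia_{ij}u_iu_j$ is convex in the variables $\log u_i$, with gradient $(\pi_iP_i(u))$ and Hessian given by (\ref{HA}). Therefore
$$\Lambda(y)=\Phi(u^+)-\Phi(U)+\sum_i\pi_iv_i\log(U_i/u_i^+)$$
is comparable to $|U-u^+|^2$. For $y>0$,
$$\Lambda'=\sum_i\pi_iv_i'\log(U_i/u_i^+)\le C-cy\Lambda .$$
It follows that $U(+\infty)=u^+$.

Next, $v''=-\frac y2A(U)^{-1}v'$, and $H(u^+)A(u^+)^{-1}$ is positive definite. Thus $q=\myprod{H(u^+)v',v'}$ satisfies $q'\le-cyq$ for large $y$. This gives the Gaussian decay of $U'$. The higher derivatives are estimated from the equation, after decreasing $c$ once. The same argument applies for $y<0$.
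\end{proof}

\subsection{The linear problem}

Let $b$ be a step function, equal to a constant $b^\pm>0$ on $\pm y>0$. For $\psi\in L^\infty(\RR)$ we consider the scalar problem
\begin{equation}\label{lin}
W''=b\,(v-\psi),\qquad v=W-\frac y2W',\qquad W\in W^{2,\infty}(\RR).
\end{equation}
With $\erfc x=\frac2{\sqrt\pi}\int_x^\infty e^{-z^2}dz$, we set
\begin{equation}\label{gmu}
g_b(y)=\erfc\Big(\frac{\sqrt b\,|y|}2\Big),\qquad
\mu_b=\int_\RR b\,g_b\,dy=\frac2{\sqrt\pi}\big(\sqrt{b^-}+\sqrt{b^+}\big).
\end{equation}

\begin{lemma}\label{linlem}
The problem (\ref{lin}) has a unique solution. The linear operator $R_b\psi:=v$ has the following properties.
\begin{description}
\item[i)] $R_b$ is given by a nonnegative kernel and $R_b1=1$. In particular, $\|R_b\psi\|_\infty\le\|\psi\|_\infty$. Also $|(R_b\psi)'(y)|\le C_b(1+|y|)\|\psi\|_\infty$.
\item[ii)] If $\varphi\in L^\infty(\RR)$ vanishes outside $[-L,L]$ then
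$$\Big\|R_b(\varphi/b)-\frac{g_b}{\mu_b}\int_\RR\varphi\,dy\Big\|_\infty\le2L\|\varphi\|_{L^1}.$$
\item[iii)] If $b^-=b^+$ then $R_b1_{\{y<0\}}=\frac12\erfc(\sqrt b\,y/2)$.
\end{description}
\end{lemma}

\begin{proof}
Let $\gamma=e^{-by^2/4}$, $E_-(y)=\int_{-\infty}^y\gamma$, $E_+(y)=\int_y^\infty\gamma$ and
$$W_-(y)=\int_{-\infty}^y(y-z)\,b(z)E_-(z)\,dz,\qquad W_+(y)=\int_y^\infty(z-y)\,b(z)E_+(z)\,dz .$$
We have $W_\pm-\frac y2W_\pm'=E_\pm$, since both sides have the second derivative $-\frac y2bE_\pm'$ and vanish at $\pm\infty$. So $W_\pm$ are positive solutions of the homogeneous equation, which can be written as $(W'/\gamma)'=bW/\gamma$. Their Wronskian is $W_-'W_+-W_-W_+'=\omega\gamma$ with a constant $\omega>0$. No nonzero combination of $W_\pm$ is bounded, and this gives uniqueness.

As $y\to\pm\infty$ we have $W_\pm/\gamma=O(|y|^{-3})$ and $W_\pm'/\gamma=O(y^{-2})$. Variation of constants then gives a solution of the differential equations in (\ref{lin}):
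$$W=W_+\Theta_-+W_-\Theta_+,\qquad v=E_+\Theta_-+E_-\Theta_+,$$
$$\Theta_-(y)=\int_{-\infty}^y\frac{bW_-\psi}{\omega\gamma}\,dz,\qquad
\Theta_+(y)=\int_y^\infty\frac{bW_+\psi}{\omega\gamma}\,dz .$$
Both kernels are nonnegative. For $\psi=1$ we find $\Theta_\pm=\mp W_\pm'/(\omega\gamma)$, so that $W=v=1$. Hence $|W|,|v|\le\|\psi\|_\infty$ in general. The equation now bounds $W''$, and therefore $W'$. Since $v'=\frac12(W'-yW'')$, we obtain i).

For ii), let $\Gamma=W_\pm/W_\pm(0)$ on $\pm y\ge0$. Because $W_\pm(0)=E_\pm(0)$ and $\Gamma'(\pm\infty)=0$,
$$\Gamma-\frac y2\Gamma'=g_b,\qquad \Gamma''=bg_b-\mu_b\delta_0 .$$
Put $M=\int\varphi$ and $Z(y)=\frac12\int(|y|-|y-z|)\varphi(z)\,dz$. Then $Z''=M\delta_0-\varphi$, $|Z|\le\frac L2\|\varphi\|_{L^1}$ and $|Z'|\le\|\varphi\|_{L^1}1_{[-L,L]}$. Thus $\zeta=Z-\frac y2Z'$ satisfies $|\zeta|\le L\|\varphi\|_{L^1}$.

In $W=\mu_b^{-1}M\Gamma+Z$ the Dirac masses of the second derivatives cancel, and $W$ solves (\ref{lin}) with $v=\mu_b^{-1}Mg_b+\zeta$ and $\psi=\zeta+\varphi/b$. So
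$$R_b(\varphi/b)-\mu_b^{-1}Mg_b=\zeta-R_b\zeta,$$
and ii) follows from i).

For iii), $\Gamma$ is even. We take $W=\Gamma/2$ for $y>0$ and $W=1-\Gamma/2$ for $y<0$.
\end{proof}

\section{Existence of Multiple Strong Solutions}\label{multsec}

The purpose of this section is to prove the following theorem.

\begin{theorem}\label{mainell}
Let $m\ge6$. There are coefficients $d_i>0$, $a_{ij}>0$ satisfying DB), and states $u^\pm\in\RR^m_+$, such that (\ref{prof}) has at least three strong solutions. Their derivatives decay as in Lemma~\ref{intform}. The same is true for all sufficiently close coefficients and states, as long as DB) holds.
\end{theorem}

We take $m=6$ until the end of the proof.

\subsection{A problem in $\RR^3$}

We use the maximum norm in $\RR^3$ and write $x_+=\max\{x,0\}$. Let
$$F_1(c)=(c_1-(c_2-42)_+)_+,\quad F_2(c)=(c_2-c_1-c_3)_+,\quad F_3(c)=(c_3-(c_2-42)_+)_+ .$$
The equation
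\begin{equation}\label{alg}
c+4F(c)=\bar c,\qquad \bar c=(50,95,50),
\end{equation}
has the three solutions
$$c^*=(10,35,10),\qquad(30,67,30),\qquad(50,95,50).$$
Indeed, $F$ takes the values $(10,15,10)$, $(5,7,5)$ and $0$ at these points. On each cube $|c-c^*|\le1$ we have
\begin{equation}\label{affine}
c+4F(c)-\bar c=J(c-c^*),\qquad c_1<c_2<c_1+c_3+42,
\end{equation}
where, respectively,
$$J=\begin{pmatrix}5&0&0\\-4&5&-4\\0&0&5\end{pmatrix},\qquad
\begin{pmatrix}5&-4&0\\-4&5&-4\\0&-4&5\end{pmatrix},\qquad I .$$
The determinants are $125$, $-35$ and $1$. We fix an integer $k\ge12$ such that $\|J^{-1}\|\le k/2000$ in all three cases.

\subsection{The choice of the coefficients}

We start with a block triangular system, which will be perturbed at the end to obtain DB). Let $N$ be a large parameter. Constants in $O(\cdot)$ may depend on $k$ but not on $N$. Define
$$\begin{array}{ll}
D_1=1+Nu_6+N^{-4}u_5,\qquad&D_4=1+N^{-k}u_6+u_5,\\
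D_2=1+N^{-k}u_6+N^{-k-4}u_5,\qquad&D_5=N^{-3k}+u_6,\\
D_3=1+N^{-k}u_6+N^{-4}u_5,&D_6=1 .
\end{array}$$
With $\alpha_1=N^{k+1}$, $\alpha_3=N^k$ and $\alpha_4=N^{k+3}$, we let
\begin{equation}\label{base}
\begin{array}{l}
p_j=D_j+\alpha_ju_2\quad(j=1,3,4),\\
p_2=D_2+\alpha_1u_1+\alpha_3u_3+\alpha_4u_4,\qquad p_5=D_5,\qquad p_6=1 .
\end{array}
\end{equation}
Let $Q$ be the corresponding inverse map of Lemma~\ref{inv}.

In addition to $\bar c_1,\bar c_2,\bar c_3$ in (\ref{alg}), put $\bar c_4=42$ and $\bar c_5=1$. The states are
$$u_6^\pm=N^{\mp2k},\qquad u_i^\pm=\bar c_i/D_i^\pm\quad(i=5,4,\ldots,1),$$
where $D_i^\pm$ is the value of $D_i$ at $(u_5^\pm,u_6^\pm)$. This is not circular, as $D_5$ involves only $u_6$. Note that $D_i^\pm\ge\frac12N^{k-4}$ for $i\le4$. We write $D_i^0$ for the step function with values $D_i^\pm$.

The rates of the final system will be close to $p_i/\eg_i$, with numbers $\eg_i>0$. We denote by $R_i,g_i,\mu_i$ the objects of Lemma~\ref{linlem} for $b_i=\eg_i/D_i^0$, and we define
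\begin{equation}\label{Tdef}
T_i(v)=R_i\big[v_i-D_i^0\,(Q_i(v)-u_i^0)\big].
\end{equation}
If $v=T(v)$ then the functions $W_i$ in (\ref{lin}) satisfy $W_i''=\eg_i(Q_i(v)-u_i^0)$. So $U=Q(v)$ and $(W_i/\eg_i)$ solve (\ref{Wform}) for the rates $p_i/\eg_i$.

We take $\eg_6=4\log N$. As $Q_6(v)=v_6$, Lemma~\ref{linlem} gives $T_6(v)=\theta$ for every $v$, where
$$\theta(y)=N^{-2k}+\frac12(N^{2k}-N^{-2k})\erfc\big(y\sqrt{\log N}\big).$$
Let $L=2\sqrt k+1$ and $s(y)=\min\{(y_+)^2-2k,\,2k\}$. We have $\erfc x\le e^{-x^2}$ for $x\ge0$, and $\log\erfc x\sim-x^2$ as $x\to\infty$. Hence, as $N\to\infty$,
\begin{equation}\label{theta}
\log_N\theta(y)\to-s(y)\ \mbox{ for all }y,\qquad
\theta(y)=u_6^\pm(1+O(N^{-1}))\ \mbox{ for }\pm y\ge L .
\end{equation}
The three traps are the following intervals of $y$:
$$I_1=\{1<s<2\},\qquad I_2=\{k+3<s<k+4\},\qquad I_3=\{-k<s<0\}.$$
They lie in $(0,L)$ and do not depend on $N$. By (\ref{gmu}), $\mu_i$ is proportional to $\sqrt{\eg_i}$. We can thus define $\eg_1,\eg_2,\eg_3$ by
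\begin{equation}\label{epsdef}
\frac{\eg_i}{\mu_i}=\frac4{|I_i|},\qquad i=1,2,3 .
\end{equation}
Then $\eg_i=O(N^{4-k})$, and $g_i\to1$ uniformly on $[-L,L]$, for $i\le3$. The numbers $\eg_4,\eg_5$ will be chosen small in terms of $N$.

\subsection{The fixed point map}

Fix one of the three points $c^*$, with its matrix $J$. Let $\cK$ be the set of pairs $(c,e)\in\RR^3\times C(\RR,\RR^6)$ such that $|c-c^*|\le1$ and $\|e_i\|_\infty\le\rho_i$, where
$$\rho_1=\dots=\rho_4=N^{-1/4},\qquad\rho_5=N^{-1/2},\qquad\rho_6=N^{-2k-1}.$$
To $(c,e)\in\cK$ we associate the function $v$ with components
\begin{equation}\label{vdef}
v_i=\bar c_i+(c_i-\bar c_i)g_i+e_i\ \ (i\le3),\quad v_i=\bar c_i+e_i\ \ (i=4,5),\quad v_6=\theta+e_6 .
\end{equation}
For fixed large $N$, all these functions take values in one compact subset of $\RR^6_+$. We write $u=Q(v)$ and, for $i\le5$,
$$\varphi_i=\eg_i\Big(u_i-\frac{v_i}{D_i^0}\Big)1_{[-L,L]},\qquad M_i(v)=\frac1{\mu_i}\int_\RR\varphi_i\,dy .$$
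Let $M=(M_1,M_2,M_3)$. We define $\cT(c,e)=(\hat c,\hat e)$ by
$$\hat c=c-J^{-1}(c+M(v)-\bar c),\qquad\hat e_i=T_i(v)-\bar c_i+M_i(v)g_i\quad(i\le3),$$
$$\hat e_i=T_i(v)-\bar c_i\quad(i=4,5),\qquad\hat e_6=T_6(v)-\theta .$$
At a fixed point of $\cT$ we have $M(v)=\bar c-c$, and then (\ref{vdef}) shows that $v=T(v)$.

The next lemma links (\ref{prof}) to (\ref{alg}).

\begin{lemma}\label{mass}
If $N$ is large then $|M(v)-4F(c)|\le1000/k$ on $\cK$. Consequently, $|\hat c-c^*|\le1/2$.
\end{lemma}

\begin{proof}
The second assertion follows from the first, (\ref{affine}) and the choice of $k$. For the first, it suffices to consider a sequence $N\to\infty$ and points of $\cK$ whose first components converge to some $c$. Put $c_4=42$. Then $v_i\to c_i$ uniformly on $[-L,L]$ for $i\le4$. Since $0<u_i\le v_i/D_i\le v_i$ for these $i$, we only need the pointwise limits of $u_1,u_2,u_3$.

Fix $y\in[-L,L]$ and let $s=s(y)$. We disregard the finitely many $y$ for which $s$ is an end point of one of the intervals below. We have $u_6=v_6$ and $u_5=v_5/D_5$, so (\ref{theta}) gives $\log_Nu_6\to-s$ and $\log_Nu_5\to s$. Hence
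$$D_1\to1\ \mbox{ if }1<s<4,\qquad D_2\to1\ \mbox{ if }-k<s<k+4,\qquad D_3\to1\ \mbox{ if }-k<s<4 .$$
Outside its range, $D_i\to\infty$ and so $u_i\to0$. We may therefore assume $-k<s<k+4$.

Let $\kappa_j=D_j/\alpha_j$ for $j=1,3,4$ and $\kappa_2=1/D_2$. By (\ref{base}),
\begin{equation}\label{Psi}
u_j=\frac{v_j}{D_j}\,\frac{\kappa_j}{\kappa_j+u_2}\quad(j=1,3,4),\qquad
v_2=\Psi(u_2):=\frac{u_2}{\kappa_2}+\sum_{j=1,3,4}\frac{v_ju_2}{\kappa_j+u_2}.
\end{equation}
The function $\Psi$ is increasing. The exponents $\lambda_j=k+\lim\log_N\kappa_j$ are
$$\lambda_1=\max\{-1,-s,s-5\},\quad\lambda_2=k,\quad\lambda_3=(s-4)_+,\quad\lambda_4=s_+-3 .$$

Let $i\le3$, and suppose that $\lambda_i$ differs from the other three exponents. Let $S$ be the sum of the $c_j$ over those $j\in\{1,3,4\}$ for which $\lambda_j<\lambda_i$. If $i=2$ then $\Psi(x\kappa_2)\to S+x$ for each $x>0$, and by monotonicity
$$D_2u_2\to(c_2-S)_+ .$$
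If $i\in\{1,3\}$ then $\lambda_i<\lambda_2$, so that $\Psi(x\kappa_i)\to S+c_ix/(1+x)$ for each $x>0$. It follows that $v_iu_2/(\kappa_i+u_2)\to\min\{c_i,(c_2-S)_+\}$, that is,
$$D_iu_i\to(c_i-(c_2-S)_+)_+ .$$
Comparing the exponents and using the inequalities in (\ref{affine}), we obtain the following table.
$$\begin{array}{c|c|c|c}
i&\mbox{range of }s&S&\lim u_i\\\hline
1&1<s<2&c_4&F_1(c)\\
1&2<s<4&0&0\\
2&-k<s<k+3&c_1+c_3+c_4&0\\
2&k+3<s<k+4&c_1+c_3&F_2(c)\\
3&-k<s<0&c_4&F_3(c)
\end{array}$$
By (\ref{epsdef}), $M_i(v)=4|I_i|^{-1}\int_{-L}^Lu_i\,dy+o(1)$. Dominated convergence gives $M_i(v)\to4F_i(c)$ for $i=1,2$.

For $i=3$ there remains the interval $\{0<s<4\}$, on which $u_3\le51+o(1)$. Its length is $\sqrt{2k+4}-\sqrt{2k}\le4|I_3|/k$, because $|I_3|=(\sqrt2-1)\sqrt k$. Hence $\limsup|M_3(v)-4F_3(c)|\le816/k$.
\end{proof}

\begin{lemma}\label{err}
If $N$ is large, and then $\eg_4,\eg_5$ are small, we have $\|\hat e_i\|_\infty\le\rho_i/2$ on $\cK$ for all $i$.
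\end{lemma}

\begin{proof}
We already know that $\hat e_6=0$. Let $i\le5$. As $D_i^0u_i^0=\bar c_i$ and $R_i1=1$, (\ref{Tdef}) reads
$$T_i(v)=\bar c_i+R_i\psi_i-R_i(\varphi_i/b_i),\qquad
\psi_i=v_i\Big(1-\frac{D_i^0}{p_i(u)}\Big)1_{\{|y|>L\}} .$$
Lemma~\ref{linlem} then gives
\begin{equation}\label{errest}
\|T_i(v)-\bar c_i+M_i(v)g_i\|_\infty\le\|\psi_i\|_\infty+2L\|\varphi_i\|_{L^1}.
\end{equation}

Let $|y|>L$. By (\ref{theta}) and the choice of $\rho_6$, we have $u_6=u_6^0(1+O(N^{-1}))$. Hence $\psi_5=O(N^{-1})$ and $u_5=u_5^0(1+O(N^{-1/2}))$. It follows that $D_i=D_i^0(1+O(N^{-1/2}))$ for $i\le4$. Using $u_j\le v_j/D_j$ in (\ref{base}), we also get
$$0\le\frac{p_i}{D_i}-1\le C\max_{j=1,3,4}\frac{\alpha_j}{D_jD_2}=O(N^{11-k})=O(N^{-1}),\qquad i\le4 .$$
Thus $\psi_i=O(N^{-1/2})$ for $i\le4$. For large $N$ we conclude that $\|\psi_i\|_\infty\le\rho_i/4$ for all $i\le5$.

If $i\le3$ then $\|\varphi_i\|_{L^1}=O(\eg_i)=O(N^{4-k})$, and (\ref{errest}) gives the claim. Now fix $N$ and let $i\in\{4,5\}$. The functions $u,v$ do not depend on $\eg_4,\eg_5$. So $\|\varphi_i\|_{L^1}\le C_N\eg_i$ and $|M_i(v)|\le C_N\sqrt{\eg_i}$. Since $0<g_i\le1$, the claim follows from (\ref{errest}) when $\eg_i$ is small.
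\end{proof}

\subsection{The proof of Theorem \ref{mainell}}

\begin{proof}
Fix $N,\eg_4,\eg_5$ such that Lemmas~\ref{mass} and \ref{err} hold for all three choices of $c^*$. If $m>6$, we add species with $p_i=D_i=\eg_i=u_i^\pm=1$, and put $v_i=1+e_i$, $\rho_i=1/2$ and $\hat e_i=T_i(v)-1$. For these species $\hat e_i=0$.

We now perturb the coefficients of the $p_i$, subject to P), and the states $u^\pm$. We keep $\eg_i,D_i^0,R_i,\theta$ and $\cK$ as they are, so that only $Q$ and $u^0$ change in the definition of $\cT$. The functions (\ref{vdef}) take values in a fixed compact set, on which $Q$ changes by a uniformly small amount (Lemma~\ref{inv}). The two lemmas leave a margin of a factor $1/2$. Therefore $\cT(\cK)\subset\cK$, for all three $c^*$, throughout a neighborhood $\mathcal O$ of the original coefficients and states.

With the topology of locally uniform convergence, $\cK$ is a closed convex subset of a Fr\'echet space. By i) of Lemma~\ref{linlem}, dominated convergence and the Arzel\`a-Ascoli theorem, $\cT$ is continuous and has a relatively compact image. The Schauder-Tychonoff theorem gives a fixed point, and so a solution of $v=T(v)$. As $g_i(0)=1$, the vector $(v_1,v_2,v_3)(0)$ is within distance $2$ of $c^*$. The three solutions are thus distinct. If the perturbed coefficients satisfy DB) with weights $w_i$, then the rates $p_i/\eg_i$ satisfy DB) with $\pi_i=\eg_iw_i$. Lemma~\ref{intform} shows that the three functions $U=Q(v)$ are profiles for these rates.

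It remains to find in $\mathcal O$ positive coefficients satisfying DB). For small $\delta>0$ let $w_6=\delta^{-2}$, $w_5=\delta^{-1}$, and $w_i=1$ otherwise. The matrix $(a_{ij})$ of (\ref{base}) is symmetric in the indices other than $5,6$. We replace its zero entries $a_{6j}$ ($j\ne6$) and $a_{5j}$ ($j\ne5,6$) by
$$a_{6j}=\frac{w_j}{w_6}a_{j6},\qquad a_{5j}=\frac{w_j}{w_5}a_{j5}.$$
We then add $\delta/w_i$ to every entry of the $i$-th row, for each $i$. All entries are now positive, $(w_ia_{ij})$ is symmetric, and the total change tends to zero with $\delta$.
\end{proof}

\begin{rem}\em
The three solutions of (\ref{alg}) have the local indices $1,-1,1$. Their sum is $1$, so the value of a global index, as computed for steady states in \cite{Le16}, would not reveal this multiplicity.
\end{rem}

\section{Nonuniqueness of Weak Solutions}\label{nonsec}

We now return to (\ref{skt}). After a translation, let $B=\{|x|<r_0\}$ be any ball whose closure lies in $\Og$.

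\begin{theorem}\label{mainpar}
Let $m\ge6$, and let $d_i,a_{ij},u^\pm$ be as in Theorem~\ref{mainell}. Let $n\ge1$ and $f\in C^\infty(\RR^m_+,\RR^m)$. Set $u^{\rm in}=u^-$ in $B$ and $u^{\rm in}=u^+$ in $\Og\setminus B$. Then for some $T>0$ the problem (\ref{skt}) has three solutions, which are pairwise different at every time in $(0,T]$, with the following properties.
\begin{description}
\item[i)] $u\in C^{2,1}(\bar\Og\times(0,T])$ satisfies the system and the boundary condition pointwise, and takes values in a compact subset of $\RR^m_+$.
\item[ii)] $Du\in L^2(\Og\times(0,T))$, and $u(\cdot,t)\to u^{\rm in}$ in $L^p(\Og)$ as $t\to0$ for every $p<\infty$.
\item[iii)] For $0<t\le T$ the entropy identity holds:
$$\int_\Og h(u(t))+\int_0^t\!\!\int_\Og\myprod{H(u)A(u)Du,Du}
=\int_\Og h(u^{\rm in})+\int_0^t\!\!\int_\Og\myprod{h_u(u),f(u)}.$$
\end{description}
\end{theorem}

In particular, these are weak solutions. Let $U$ be one of the three profiles. We will construct a solution such that
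\begin{equation}\label{asym}
\sup_{x\in\Og}\Big|u(x,t)-U\Big(\frac{|x|-r_0}{\sqrt t}\Big)\Big|\to0\quad\mbox{as }t\to0 .
\end{equation}
We have no information on the stability of $U$. For this reason we first solve the system up to an error which is a high power of $t$.

\subsection{Approximate solutions}

Let $\cG$ be the class of smooth functions $\phi$ on $\RR$ such that, for some $c>0$, $e^{cy^2}\phi^{(j)}$ is bounded for each $j\ge0$. Let $\cX=\{\phi:\phi'\in\cG\}$. The class $\cX$ is closed under products, and it contains $\cG$ and all smooth functions of $U$. The class $\cG$ is closed under differentiation and under multiplication by $y$ or by elements of $\cX$. The linearized operator
$$\cL\phi=(A(U)\phi)''+\frac y2\phi'$$
maps $\cX$ into $\cG$. We write $\cX[\tau]$ for the polynomials in $\tau$ with coefficients in $\cX$.

\begin{lemma}\label{solv}
For $\lambda>0$ and $G\in\cX[\tau]$ there is $\phi\in\cX[\tau]$ with $(\partial_\tau+\lambda-\cL)\phi=G$.
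\end{lemma}

\begin{proof}
The polynomial $\phi_0=\sum_j(-1)^j\lambda^{-j-1}\partial_\tau^jG$ solves $(\partial_\tau+\lambda)\phi_0=G$. Subtracting it replaces $G$ by $\cL\phi_0$. By linearity we may then assume that $G=\tau^jG_0$ with $G_0\in\cG$.

Let $\omega=e^{\beta y^2}$, with $\beta>0$ so small that $G_0$ and all its derivatives are in $L^2(\omega\,dy)$. We give this space the scalar product $(\phi,\psi)=\int\myprod{H(U)\phi,\psi}\omega\,dy$. Let $V$ be the completion of $C_c^\infty$ for
$$\|\phi\|_V^2=\int\big(|\phi'|^2+(1+y^2)|\phi|^2\big)\omega\,dy .$$
It is compactly embedded in $L^2(\omega\,dy)$, and $-(\cL\phi,\psi)$ extends to a bounded form on $V$. Using (\ref{HA}) and the decay of $U'$, we find $c,C>0$, independent of $\beta\le1$, such that
\begin{align*}
-(\cL\phi,\phi)&=\int\myprod{(A\phi)',(\omega H\phi)'}\,dy+\frac14\int\myprod{(y\omega H)'\phi,\phi}\,dy\\
&\ge\int\big(c|\phi'|^2-C\beta|y||\phi||\phi'|+c\beta y^2|\phi|^2-C|\phi|^2\big)\omega\,dy .
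\end{align*}
For small $\beta$, Young's inequality gives $-(\cL\phi,\phi)\ge c_\beta\|\phi\|_V^2-C(\phi,\phi)$. By the Lax-Milgram theorem $\cL$ has a compact resolvent, so $(z-\cL)^{-1}$ is meromorphic in $z\in\mathbb C$. Hence
$$\phi(\tau)=\mathop{\rm Res}_{z=\lambda}\ \frac{j!\,e^{(z-\lambda)\tau}}{(z-\lambda)^{j+1}}\,(z-\cL)^{-1}G_0$$
is a polynomial in $\tau$ with real coefficients in $V$, and $(\partial_\tau+\lambda-\cL)\phi=\tau^jG_0$.

Its coefficients solve a linear second order system of ordinary differential equations. The coefficients of that system and their derivatives grow at most linearly. By induction, all derivatives of the coefficients of $\phi$ lie in $L^2(\omega^{1/2}dy)$. Sobolev's inequality then shows that these coefficients belong to $\cG$.
\end{proof}

Let $t_j=2^{-j}$. For a function $w$ on $\bar\Og\times[t_j,2t_j]$, we denote by $\|w\|_{j,\sigma}$ the parabolic H\"older norm $C^{\sigma,\sigma/2}$ of $w(\sqrt{t_j}\,x,t_jt)$ on $t_j^{-1/2}\bar\Og\times[1,2]$.

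\begin{lemma}\label{approx}
For each integer $K\ge1$ there is a function $\bar u$, smooth on $\bar\Og$ for small $t>0$ and independent of $x$ near $\partial\Og$, which satisfies (\ref{asym}) and the following. With $y=(|x|-r_0)/\sqrt t$,
\begin{equation}\label{gradbar}
|D\bar u|\le C_Kt^{-1/2}\big(|U'(y)|+t^{1/4}\big).
\end{equation}
Moreover, for all $j\ge j_K$,
\begin{equation}\label{resid}
\|\bar u\|_{j,5/2}\le C_*,\qquad t_j\|\bar u_t-\Delta P(\bar u)-f(\bar u)\|_{j,1/2}\le C_Kt_j^{K/2},
\end{equation}
where $C_*$ does not depend on $K$.
\end{lemma}

\begin{proof}
Let $\tau=\log t$. For a function of $(\tau,y)$,
\begin{equation}\label{radial}
t\big(u_t-\Delta P(u)-f(u)\big)=u_\tau-\frac y2u_y-P(u)_{yy}-\frac{(n-1)\sqrt t}{r_0+\sqrt t\,y}P(u)_y-tf(u).
\end{equation}
We insert $u^K=U+\sum_{l=1}^Kt^{l/2}\phi_l(\tau,y)$ and expand in powers of $\sqrt t$. The term of order zero vanishes by (\ref{prof}). The coefficient of $t^{l/2}$ is $(\partial_\tau+\frac l2-\cL)\phi_l-G_l$, where $G_l$ depends only on $U,\phi_1,\ldots,\phi_{l-1}$. Powers of $y$ occur in $G_l$ only as factors of $y$-derivatives, so that $G_l\in\cX[\tau]$. By Lemma~\ref{solv} we can choose the $\phi_l\in\cX[\tau]$ one after another so that these coefficients vanish.

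By Taylor's formula, (\ref{radial}) for $u^K$ and all its $(\tau,y)$-derivatives are then $O(t^{K/2})$ on $|x|\ge r_0/2$. Here we have used the spare factor $\sqrt t$ to absorb the powers of $\tau$. Let $u^{K,\pm}(t)$ be the limits of $u^K$ as $y\to\pm\infty$. Letting $y\to\pm\infty$ in the equations for the $\phi_l$, we see that the same bound holds for $u^{K,\pm}$.

Let $\chi(x)$ be a smooth cutoff function, equal to $1$ near $\partial B$ and supported in $\Og\cap\{|x|>r_0/2\}$. We set $\bar u=\chi u^K+(1-\chi)u^{K,\pm}$, the sign being that of $|x|-r_0$. Where $\chi\ne1$, the difference $u^K-u^{K,\pm}$ and its $(\tau,y)$-derivatives are $O(e^{-c/t})$. This gives the second bound in (\ref{resid}). The remaining assertions hold because $u^K-U$ and its $(\tau,y)$-derivatives are $O(t^{1/4})$.
\end{proof}

\subsection{The proof of Theorem \ref{mainpar}}

We will use Solonnikov's Schauder theory \cite[Chapter VII, Theorem 10.1]{LSU} in the following form. Let $\Og'=r\Og$ with $r\ge1$. Let $\cA(x,t),\mathcal B(x,t)$ be matrices which are bounded in $C^{1/2,1/4}(\bar\Og'\times[1,2])$. Suppose that the values of $\cA$ lie in a compact set of diagonalizable matrices with positive eigenvalues. Then for $w_0\in C^{5/2}(\bar\Og')$ with $\partial_\nu w_0=0$ the problem
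$$w_t-\cA\Delta w-\mathcal Bw=G,\qquad\partial_\nu w=0,\qquad w(\cdot,1)=w_0$$
has a unique solution, and
\begin{equation}\label{schauder}
\|w\|_{C^{5/2,5/4}}\le C\big(\|w_0\|_{C^{5/2}}+\|G\|_{C^{1/2,1/4}}\big).
\end{equation}
The complementing condition holds because each frozen problem splits into scalar heat equations with Neumann conditions. The constant depends on the domain only through the local regularity of its boundary, so it is uniform in $r\ge1$.

\bigskip
\begin{proof}
In terms of $v=P(u)$, the system and the boundary condition become
$$v_t=\cA(v)\Delta v+\tilde f(v),\qquad\partial_\nu v=0,$$
where $\cA=A\circ Q$ and $\tilde f=(Af)\circ Q$. Let $\bar v=P(\bar u)$ and $\cE=\bar v_t-\cA(\bar v)\Delta\bar v-\tilde f(\bar v)$. The bounds (\ref{resid}) hold for $\bar v$ and $\cE$, with new constants $C_*,C_K$. For large $j$ the values of $\bar v$ lie in a compact subset of $\RR^m_+$ which is independent of $K$.

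We look for $v=\bar v+w$. In the rescaled variables of the interval $[t_j,2t_j]$, the equation for $w$ is
$$w_t-\cA(\bar v)\Delta w-\mathcal Bw=\mathcal N(w)-t_j\cE,\qquad
\mathcal Bw=(\cA_v(\bar v)w)\Delta\bar v+t_j\tilde f_v(\bar v)w .$$
Here $\mathcal N(0)=0$ and, for small $w,\tilde w$,
$$\|\mathcal N(w)-\mathcal N(\tilde w)\|_{j,1/2}\le C(\|w\|_{j,5/2}+\|\tilde w\|_{j,5/2})\|w-\tilde w\|_{j,5/2}.$$
Let $\sigma_j$ be the sum of $t_j\|\cE\|_{j,1/2}$ and the rescaled $C^{5/2}$ norm of $w(\cdot,t_j)$. By (\ref{schauder}) and the contraction principle there are $C_0,\eta>0$, {\em independent of $K$ and of $j\ge j_K$}, with the following property. If $\partial_\nu w(\cdot,t_j)=0$ and $\sigma_j\le\eta$, then $w$ exists on $[t_j,2t_j]$ and $\|w\|_{j,5/2}\le C_0\sigma_j$.

We now fix $K$ with $2^{K/2}\ge6C_0$, and then $j_0\ge j_K$ with $2C_Kt_{j_0}^{K/2}\le\eta$. Given $j_1>j_0$, we start from $w(\cdot,t_{j_1})=0$. We claim that $w$ exists up to the time $2t_{j_0}$ and
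\begin{equation}\label{induct}
\|w\|_{j,5/2}\le2C_0C_Kt_j^{K/2},\qquad j_0\le j\le j_1 .
\end{equation}
This is clear for $j=j_1$. Suppose that it holds for $j+1$. Changing the scale from $t_{j+1}$ to $t_j$ multiplies the $C^{5/2}$ norm by at most $2^{5/4}<3$. Thus
$$\sigma_j\le C_Kt_j^{K/2}+6C_0C_K2^{-K/2}t_j^{K/2}\le2C_Kt_j^{K/2}\le\eta,$$
and (\ref{induct}) follows for $j$.

We let $j_1\to\infty$. By the Arzel\`a-Ascoli theorem, a subsequence converges to a classical solution $w$ on $\bar\Og\times(0,2t_{j_0}]$ which satisfies (\ref{induct}) for all $j\ge j_0$. Then $u=Q(\bar v+w)$ satisfies i), (\ref{asym}) and an estimate of the form (\ref{gradbar}). The last one gives $\int_\Og|Du(x,t)|^2dx\le Ct^{-1/2}$, and together with (\ref{asym}) this proves ii). To obtain iii), we test the system with $h_u(u)$ on $(t',t)$ and let $t'\to0$.

Finally, the three profiles have different values at $y=0$. By (\ref{asym}), the three solutions differ on $\partial B$, and hence near $\partial B$, for all small $t>0$. We choose $T$ accordingly.
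\end{proof}

\begin{rem}\em
Let $f_i(u)=u_i(b_{i0}-\sum_jb_{ij}u_j)$ with $b_{i0},b_{ij}\ge0$. By \cite[Theorem 1]{CDJ}, if DB) holds and all $a_{ii}>0$, every nonnegative datum of finite entropy has a global nonnegative weak solution. Applying this at the time $T$, we continue our three solutions to three {\em global} weak solutions with the same datum, in the class constructed there.
\end{rem}

\begin{rem}\em
The theorem also has a consequence for classical solutions. Let $u,\tilde u$ be two of the above solutions, and restart them at a time $t'>0$. We get classical solutions with values in a fixed compact subset of $\RR^m_+$. As $t'\to0$, the $L^p$ distance of their initial data tends to zero for every $p<\infty$, but their distance after the time $T/2$ does not. So there is no continuous dependence estimate in $L^p$ which involves only upper and lower bounds of the solutions.
\end{rem}

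\section{A Uniqueness Result for Two Species}\label{twosec}

Our last result shows that Theorem~\ref{mainell} has no analogue for two equations.

\begin{theorem}\label{two}
Let $m=2$ and assume P). For any $u^\pm\in\RR^2_+$, the problem (\ref{prof}) has at most one strong solution.
\end{theorem}

\begin{proof}
Let $U,\tilde U$ be two profiles. Put $\phi=U-\tilde U$, $\rho=P(U)-P(\tilde U)$ and $\bar U=(U+\tilde U)/2$. Then $\phi,\rho$ vanish at $\pm\infty$ and $\rho''=-\frac y2\phi'$.

We first claim that $\phi_i(y_0)\le0$ at any global maximum point $y_0$ of $\rho_i$. By reflection we may assume $y_0\ge0$. Two integrations by parts give
$$\phi_i(y_0)=2\int_{y_0}^\infty\frac{\rho_i''(y)}y\,dy=4\int_{y_0}^\infty\frac{\rho_i(y)-\rho_i(y_0)}{y^3}\,dy\le0 .$$
The boundary terms at infinity vanish along a sequence, since $\rho_i$ is bounded. Those at $y_0$ vanish because $\rho_i'(y_0)=0$; if $y_0=0$ we also use $\rho_i''=O(y)$. This proves the claim.

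Let $q=U_1U_2-\tilde U_1\tilde U_2=\bar U_2\phi_1+\bar U_1\phi_2$ and $q^*=\sup q\ge0$. For $\{i,j\}=\{1,2\}$,
\begin{equation}\label{rho}
\rho_i=(d_i+2a_{ii}\bar U_i)\phi_i+a_{ij}q .
\end{equation}
If $\sup\rho_i>0$ then it is attained, so the claim gives $\rho_i\le a_{ij}q^*$ on $\RR$ in all cases. Suppose that $q^*>0$. At a point where $q=q^*$, one of the $\phi_i$ is positive. By (\ref{rho}), $\rho_i>a_{ij}q^*$ there, which is a contradiction.

Hence $q^*=0$ and $\rho_i\le0$ for $i=1,2$. Exchanging $U$ and $\tilde U$, we get $\rho=0$. Lemma~\ref{inv} now gives $U=\tilde U$.
\end{proof}

\end{document}
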